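\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\wY}{\widetilde Y}
\newcommand{\reg}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Derived categories of Hilbert scheme resolutions]{Derived categories of Hilbert scheme resolutions of abelian quotient singularities}
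\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act with abelian stabilisers on a smooth variety $X$, and let $\wY$ be the normalised main component of the $G$-Hilbert scheme. We show that the universal cluster induces a fully faithful functor $\Db(\wY)\to\Db_G(X)$ if and only if $\wY$ is smooth with relatively nef canonical bundle. We describe the image and thereby extend the special McKay correspondence from surfaces to all dimensions. We also give criteria for the functor in the opposite direction to be fully faithful. In neither direction is the inequality of canonical divisors sufficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let a finite group $G$ act faithfully on a smooth quasi-projective variety $X$ of dimension $n$, with quotient $\pi\colon X\to Y$. Kawamata's DK-Hypothesis compares a resolution of $Y$ with the orbifold $[X/G]$: the derived category of the one with the smaller canonical divisor should embed into that of the other.

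For one model of $Y$ there are natural candidates for these embeddings. Let $\rho\colon\wY\to Y$ be the normalisation of the component of $\Hilb^G(X)$ which contains the free orbits. The universal cluster, with its projections $q\colon\cZ\to\wY$ and $p\colon\cZ\to X$, gives functors
\[
\Phi=p_*q^*\colon\Db(\wY)\to\Db_G(X),\qquad \Psi=q_*^Gp^*\colon\Db_G(X)\to\Db(\wY).
\]
In the Gorenstein case, Bridgeland, King and Reid \cite{BKR} show that $\Phi$ is an equivalence if $\dim\wY\times_Y\wY\le n+1$; see \cite{Log} for a refined criterion. Less is known if $\rho$ is not crepant. For surfaces, $\wY$ is the minimal resolution and $\Phi$ is fully faithful \cite{Ish}. Its image and complement are governed by Wunram's special representations \cite{Wun}, \cite[Prop.~1.1]{IU}. For abelian subgroups of $\mathrm{GL}_n$, Kawamata \cite{Kaw05,Kaw16} embeds the derived category of a stacky minimal model into $\Db_G(\IC^n)$. His functor is composed along a toric minimal model program, and the construction does not decide whether $\Phi$ is fully faithful.

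In arbitrary dimension, Krug, Ploog and Sosna \cite[Thm.~B]{KPS} treat the following case. The group $G=\mu_m$ acts freely outside its fixed locus $S$, and it acts on the normal bundle through a single character. If $c$ is the codimension of $S$, they prove that $\Phi$ is fully faithful for $c\le m$ and $\Psi$ is fully faithful for $c\ge m$, with $|m-c|$ copies of $\Db(S)$ as complement.

Here we assume only that \emph{all stabilisers are abelian}. At a point $x\in X$, choose coordinates $x_1,\dots,x_n$ on $T_xX$ which diagonalise $G_x$. Call a monomial \emph{minimal} if, for some non-zero weight vector $v\in\IR^n_{\ge0}$, it has least weight among the monomials of the same character. Call a character of $G_x$ \emph{special} if none of its minimal monomials is divisible by $x_1\cdots x_n$. The first result settles the question for $\Phi$.

\begin{theoremA}
The functor $\Phi$ is fully faithful if and only if $\wY$ is smooth and $K_{\wY}$ is $\rho$-nef. In that case, its image consists of those $E\in\Db_G(X)$ for which, at every $x\in X$, the derived fibre $E|_x$ contains only special characters. Moreover, $\Phi$ is then an equivalence if and only if $\wY$ is crepant over $[X/G]$.
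\end{theoremA}

As a consequence, the special McKay correspondence holds in every dimension. For surfaces, see \cite{VdB} and \cite{IU}.

\begin{theoremB}
Assume that $G$ is abelian, $\wY$ is smooth and $K_{\wY}$ is $\rho$-nef.
\begin{enumerate}
\item If $X$ is a representation, the tautological line bundles $\cR_\chi$ of the special characters add up to a tilting bundle on $\wY$.
\item If $G$ acts freely outside a connected fixed locus $\iota\colon S\hookrightarrow X$, there is a semi-orthogonal decomposition $\Db_G(X)=\pair{\mathcal B,\Phi(\Db(\wY))}$, where $\mathcal B$ is generated by the $\iota_*\Db(S)\otimes\chi$ with $\chi$ non-special.
\end{enumerate}
\end{theoremB}

Call a faithful representation of an abelian group \emph{nef} if its $\wY$ is smooth with nef canonical bundle. Examples are all representations of dimension at most two \cite{Ish} and those of dimension three with trivial determinant \cite{Nak}. Adding trivial summands preserves the property. For $x\in X$, write $T_x^*X=\bigoplus_i\chi_i^{\oplus k_i}$ with distinct characters $\chi_i$ of $G_x$ and $k_i\ge1$.

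\begin{theoremC}
If $\Psi$ is fully faithful, then there is no point at which $x_1\cdots x_n$ is minimal. Conversely, $\Psi$ is fully faithful if one of the following holds at each point:
\begin{itemize}
\item[(a)] $k_i\ge\ord\chi_i$ for all $i$;
\item[(b)] the representation with characters $\chi_i$, each taken once, is nef, and $x_1\cdots x_n$ is not minimal.
\end{itemize}
Over a point of type \textup{(b)}, the variety $\wY$ is smooth.
\end{theoremC}

In case (a), $\wY$ may have toric singularities. These are rational and $\Psi$ takes values in perfect complexes, so $\Psi$ stays fully faithful after pull-back to any resolution of $\wY$.

The bounds $c\le m$ and $c\ge m$ of \cite{KPS} are special cases of Theorems A and C. In that setting they are equivalent to the two inequalities of the DK-Hypothesis. Examples \ref{ex:phi} and \ref{ex:psi} show that, in general, neither inequality makes the corresponding functor fully faithful, even if $\wY$ is smooth. We do not treat non-abelian stabilisers, we have no complete criterion for $\Psi$, and we do not decompose $\mathcal B$ or the complement of $\Psi$ into copies of $\Db(S)$.

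To prove Theorem A, we show that the Koszul complex used by Ito and Nakajima \cite{IN} resolves the diagonal of $\wY$. As in the theory of cellular resolutions \cite{BPS}, this amounts to the acyclicity of certain cell complexes. Section \ref{sec:prelim} gives a criterion for such acyclicity in terms of the signs of Jacobians. It combines piecewise linear Morse theory in the style of \cite{BB} with a univalence argument in the spirit of \cite{GN}. In Section \ref{sec:setup}, we determine the shape of the toric charts of $\wY$ and check these signs. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:examples} contains the examples.

\medskip\noindent\textbf{Conventions.} The ground field is $\IC$, and functors are derived. A space is \emph{acyclic} if it has the complex homology of a point; in particular it is non-empty. We order $\IR^n$ coordinatewise and put $[n]=\{1,\dots,n\}$, $e_I=\sum_{i\in I}e_i$ and $\one=e_{[n]}$.

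\section{Preliminaries}\label{sec:prelim}

\subsection{Paths and cubes}
A \emph{path} is a sequence $a_0,\dots,a_n\in\IZ^n$ with $a_k=a_{k-1}+e_{i_k}$, where $i_1,\dots,i_n$ is a permutation of $[n]$. The convex hulls of the paths are the maximal simplices of the Freudenthal--Kuhn triangulation $\cK$ of $\IR^n$. We extend every function $f$ on $\IZ^n$ affinely over the simplices. Explicitly,
\begin{equation}\label{eq:ext}
f(\theta)=\int_0^1f(\lfloor\theta+r\one\rfloor)\,dr,
\end{equation}
so monotone functions stay monotone. For $W\subset\IZ^n$, let $|W|$ be the union of the cubes $[a,a+e_I]$ whose vertices all lie in $W$.

\begin{lemma}\label{lem:cubes}
Let $U\subset\IZ^n$ be an up-set, $D\subset\IR^n$ a down-set, and $\delta>0$. Assume that $L=\{a\in\IZ^n\mid a-\delta'\one\in D\}$ is the same for $\delta'=\delta$ and $\delta'=3\delta$. If there is an acyclic set $\Omega$ with
\[
(|U|-\delta\one)\cap D\subset\Omega\subset(|U|-3\delta\one)\cap D,
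\]
then $|U\cap L|$ is acyclic.
\end{lemma}

\begin{proof}
The set $|U|\cap(D+3\delta\one)$ deformation retracts onto $|U\cap L|$. Indeed, for $a\notin L$, project the cubes with top vertex $a$ radially from $a$ onto their faces not containing $a$. This moves points downwards and so preserves our set. Carry out these projections in order of decreasing $\pair{a,\one}$; each cube is affected by only finitely many of them.

The inclusion of $|U\cap L|-\delta\one$ into $(|U|-3\delta\one)\cap D$ is homotopic, by translation, to that of $|U\cap L|-3\delta\one$. Hence it is a homotopy equivalence, and it factors through $\Omega$.
\end{proof}

\subsection{Piecewise linear maps}
The next two facts are standard.

\begin{lemma}\label{lem:homeo}
A proper piecewise affine map $\IR^n\to\IR^n$ of degree one, all of whose pieces have positive determinant, is a homeomorphism.
\end{lemma}

\begin{proof}
The fibres are finite. Counting preimages of a generic nearby value shows that the local degree at every point is positive. The local degrees in a fibre add up to one, so the map is a proper bijection.
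\end{proof}

\begin{lemma}\label{lem:link}
Let $K$ be a finite-dimensional simplicial complex with vertex set $V^-\sqcup V^0$. Assume that, for each non-empty simplex with vertices in $V^0$, the part of its link spanned by $V^-$ is acyclic. Then the inclusion of the subcomplex $K^-$ spanned by $V^-$ into $K$ is a homology isomorphism.
\end{lemma}

\begin{proof}
Filter the chain complex of $(K,K^-)$ by the number of vertices in $V^0$. The graded pieces are sums of shifted augmented chain complexes of those parts of links.
\end{proof}

\subsection{An acyclicity criterion}
Consider a complete simplicial fan in $\IR^n$ with a chosen generator on each ray. Let $h\colon\IR^n\times\IR^n\to\IR$ be continuous, with $h(v,\theta)$ linear in $v$ on each cone and affine in $\theta$ on each simplex of $\cK$. For a maximal cone $\sigma$, define $f_\sigma\colon\IR^n\to\IR^n$ by $h(v,\theta)=\pair{f_\sigma(\theta),v}$ for $v\in\sigma$. For a maximal simplex $\kappa$, let $g_\kappa(v)\in\IR^n$ be the gradient of $h(v,\cdot)$ on $\kappa$.

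\begin{proposition}\label{prop:acyclic}
Assume that all $f_\sigma$ and $g_\kappa$ are homeomorphisms, that all $f_\sigma-\mathrm{id}$ are bounded, and that only finitely many different maps $g_\kappa$ occur. Let $\tau,\tau'$ be cones, with real numbers $c_v$ and $c'_{v'}$ attached to their respective generators, such that $c_v<c'_v$ for each common generator. Then
\[
\Omega=\{\theta\mid h(v,\theta)>c_v\text{ and }h(v',\theta)<c'_{v'}\text{ for all generators $v$ of $\tau$ and $v'$ of $\tau'$}\}
\]
is acyclic.
\end{proposition}

\begin{proof}
Let $w\ne w'$ be arbitrary vectors and $f=h(w',\cdot)-h(w,\cdot)$. If $f$ is constant on a simplex $\lambda$ of $\cK$, the \emph{lower link} of $\lambda$ is the part of its link spanned by the vertices with $f<f(\lambda)$.

\emph{Step 1: all lower links are acyclic.} We use descending induction on $\dim\lambda$, for all pairs $w\ne w'$ at once. Since each $g_\kappa$ is injective, $f$ is not constant on any maximal simplex. Now choose a maximal $\kappa\supset\lambda$ and put, for $0<r\le1$,
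\[
w_r=g_\kappa^{-1}\bigl((1-r)g_\kappa(w)+rg_\kappa(w')\bigr),\qquad f^r=h(w_r,\cdot)-h(w,\cdot).
\]
Then $w_r\ne w$, the function $f^r$ is constant on $\lambda$, and $f^1=f$.

For $r$ near $r_0$, the lower link of $\lambda$ for $f^r$ arises from that for $f^{r_0}$ by adding some vertices at which $f^{r_0}=f^{r_0}(\lambda)$. By the induction hypothesis for $f^{r_0}$ and Lemma \ref{lem:link}, this does not change the homology. So we may take $r$ so small that $w$ and $w_r$ lie in a common maximal cone $\sigma$.

Then $f^r$ is the composition of the homeomorphism $f_\sigma$ with a non-zero linear form. Let $B$ run through the small balls around a point in the relative interior of $\lambda$. The sets $B\cap\{f^r<f^r(\lambda)\}$ have the homotopy type of the lower link, and the inclusions between them are homotopy equivalences. One such inclusion factors through the preimage under $f_\sigma$ of an open half-ball. Hence the lower link is acyclic.

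\emph{Step 2: each set $\{f<c\}$ is acyclic.} This set retracts onto the subcomplex $\cK_{<c}$ spanned by the vertices it contains. The differences of $f$ along edges take finitely many values. Let $\gamma>0$ be smaller than the absolute value of each non-zero one. On a simplex whose vertices have values in $[c-\gamma,c)$, the function $f$ is constant, and the lower link lies in $\cK_{<c-\gamma}$. By Step 1 and Lemma \ref{lem:link}, $\cK_{<c-N\gamma}\subset\cK_{<c}$ is a homology isomorphism for all $N\ge0$. As $f-\pair{\cdot,w'-w}$ is bounded, a half-space lies between $\{f<c-N\gamma\}$ and $\{f<c\}$ for large $N$. This proves the claim.

\emph{Step 3.} By Poincar\'e duality, an open subset of $\IR^n$ is acyclic if and only if $H^*_c$ of its complement vanishes. Let $\Lambda$ be the simplex of non-negative coefficients $(\alpha_v,\alpha'_{v'})$ with sum one. Define a closed set $W\subset\IR^n\times\Lambda$ by
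\[
\sum_v\alpha_v\bigl(h(v,\theta)-c_v\bigr)+\sum_{v'}\alpha'_{v'}\bigl(c'_{v'}-h(v',\theta)\bigr)\le0.
\]
It maps properly onto $\IR^n\setminus\Omega$ with convex fibres, so $H^*_c(W)=H^*_c(\IR^n\setminus\Omega)$.

Fix a point of $\Lambda$ and put $w=\sum\alpha_vv$ and $w'=\sum\alpha'_{v'}v'$. If $w=w'$, only common generators occur, and the fibre of $W\to\Lambda$ is empty because $c_v<c'_v$. Otherwise the fibre has $H^*_c=0$ by Step 2. Thus $H^*_c(W)=0$ by base change.
\end{proof}

\section{The geometric setup}\label{sec:setup}

\subsection{Local models}
By Luna's slice theorem, $[X/G]$ is isomorphic to $[T_xX/G_x]$ \'etale locally on $Y$ near $\pi(x)$. The formation of $\wY$, $\cZ$, $\Phi$ and $\Psi$ commutes with \'etale base change on $Y$. So, in this section, $G$ is a diagonal subgroup of $\mathrm{GL}_n$ acting on $X=\IC^n$.

Let $\chi_a$ be the character of the Laurent monomial $x^a$, and let $M\subset\IZ^n$ be the lattice of invariant exponents. For $v\in\IR^n_{\ge0}$ and $a\in\IZ^n$, put
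\[
\psi_v(a)=\max\{\pair{u,v}\mid u\in M,\ u\le a\}.
\]
Then $o_v(\chi_a)=\pair{a,v}-\psi_v(a)$ is the least weight of a monomial of character $\chi_a$. The function $\psi_v$ is monotone and superadditive, and $\psi_v(a+u)=\psi_v(a)+\pair{u,v}$ for $u\in M$. As $|G|e_i\in M$, it depends only on the coordinates $a_i$ with $v_i\ne0$.

We use the toric description of $\wY$ from \cite{Nak,CMT}. Its fan $\Sigma$ is the coarsest subdivision of $\IR^n_{\ge0}$ on whose cones all functions $v\mapsto\psi_v(a)$ are linear. On each chart $\wY_\sigma$, the summand $\cR_\chi$ of $\cR=q_*\reg_\cZ=\bigoplus_\chi\cR_\chi$ is freely generated by the monomial of character $\chi$ which has least weight on $\sigma$. A \emph{ray} will mean the primitive generator, in the dual lattice of $M$, of a one-dimensional cone.

For a maximal cone $\sigma$, write $u\preceq_\sigma u'$ if $u'-u\in\sigma^\vee$. The set $\{u\in M\mid u\le a\}$ has a greatest element $\phi_\sigma(a)$ for this order, and $\psi_v(a)=\pair{\phi_\sigma(a),v}$ for $v\in\sigma$. Hence
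\begin{equation}\label{eq:bases}
\cR(\wY_\sigma)=\bigoplus_{\phi_\sigma(a)\succeq_\sigma0}\IC x^a,\qquad
\cR^\vee(\wY_\sigma)=\bigoplus_{\phi_\sigma(a)\preceq_\sigma0}\IC x^{-a}.
\end{equation}
The character $\chi_a$ is non-special if and only if $\psi_v(a)=\psi_v(a-\one)$ for some $v\ne0$, and then this holds for some ray.

For a smooth maximal cone $\sigma$, let $t_1,\dots,t_n\in M$ be the basis dual to its rays. Put $t_J=\sum_{j\in J}t_j$ and $s_\sigma=t_{[n]}$.

\begin{lemma}\label{lem:nef}
Let $\Sigma$ be smooth. Then $K_{\wY}$ is nef if and only if $s_\sigma\ge\one$ for all maximal $\sigma$. In that case,
\begin{equation}\label{eq:lip}
\phi_\sigma(a)\preceq_\sigma\phi_\sigma(a+\one)\preceq_\sigma\phi_\sigma(a)+s_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
On $\wY_\sigma$, the canonical bundle is generated by $x^{s_\sigma}\,d\log x_1\wedge\dots\wedge d\log x_n$. So it is nef if and only if $\pair{s_\sigma,v}\ge1$ for all $\sigma$ and all rays $v$; see \cite[Ch.~6]{CLS}. The rays on the coordinate axes show that this implies $s_\sigma\ge\one$. The converse holds because $\pair{s_\sigma,v}$ is an integer. Finally, $\phi_\sigma(a+\one)\preceq_\sigma\phi_\sigma(a+s_\sigma)=\phi_\sigma(a)+s_\sigma$.
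\end{proof}

\subsection{The charts of a nef representation}
For the rest of the section, the representation is nef. Fix a maximal cone $\sigma$ and drop it from the notation. We study the matrix with columns $t_1,\dots,t_n$. Write $r_i(J)$ for the $i$-th coordinate of $t_J$, and $r_i(j)=r_i(\{j\})$. Every row sum $r_i([n])$ is positive by Lemma \ref{lem:nef}. Given an ordering of the columns, the \emph{peak} of a row is the first position at which its partial sums are maximal.

For a path $a_0,\dots,a_n$, put $u_k=\phi(a_k)$. By \eqref{eq:lip}, we have $u_k-u_{k-1}=t_{J(i_k)}$ for pairwise disjoint sets $J(1),\dots,J(n)$. We call $i$ \emph{active} if $J(i)\ne\emptyset$.

\begin{lemma}\label{lem:peak}\leavevmode
\begin{enumerate}
\item If $i=i_k$ is active, then $(u_k)_i=(a_k)_i$, and the sequence $(u_0)_i,\dots,(u_n)_i$ first attains its maximum at $k$.
\item For each ordering $j_1,\dots,j_n$ of the columns, there is a path with $J(i_k)=\{j_k\}$ for all $k$. In particular, each position $1,\dots,n$ is the peak of exactly one row.
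\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u_k\le a_{k-1}$, then $u_k\preceq u_{k-1}$, which is false. So $(u_k)_i=(a_k)_i$. Now use $(u_l)_i\le(a_l)_i$, where the right-hand side is $(a_k)_i-1$ for $l<k$ and $(a_k)_i$ for $l\ge k$.

(ii) The extension $\phi\colon\IR^n\to\IR^n$ is at bounded distance from the identity, hence surjective. It is a simplicial map from $\cK$ to the Freudenthal--Kuhn triangulation formed with the basis $t_1,\dots,t_n$. So each maximal simplex of the latter is the image of a path.
\end{proof}

\begin{lemma}\label{lem:three}
Each column has at most three non-zero entries. A column with more than one non-zero entry has entries of both signs.
\end{lemma}

\begin{proof}
Consider $t_1$. If $\sigma\cap t_1^\perp$ lies in the boundary of $\IR^n_{\ge0}$, then $t_1$ is a multiple of some $e_i$. Otherwise there is an adjacent maximal cone $\sigma'$ with a ray $v'$ such that $\pair{t_1,v'}<0$. Then $t_1$ has entries of both signs, and $\phi_{\sigma'}(a)-\phi(a)\in\IZ t_1$ for all $a$.

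Order the columns as follows: first $t_1$, then the others with $\pair{t_j,v'}\le0$, then the rest. Take a path as in Lemma \ref{lem:peak}(ii), translated so that $u_0=0$. The integers $p_k=\pair{u_k,v'}$, $k\ge1$, are first negative and then strictly increasing. So $p_k\ge\max(0,p_n-1)$ holds for at most two $k\ge1$.

Let $k\ge2$ with $i_k\in\supp t_1$. At step $k$, the function $\psi_v$ jumps for a common ray $v$ of $\sigma$ and $\sigma'$. Thus $i_k$ is active for both cones. By Lemma \ref{lem:peak}(i), $\phi_{\sigma'}(a_k)$ and $u_k$ have the same $i_k$-th coordinate, so they are equal. Therefore
\[
p_k=\psi_{v'}(a_k)\ge\max\bigl(\psi_{v'}(a_0),\psi_{v'}(a_n)-1\bigr)\ge\max(0,p_n-1).
\]
It follows that $|\supp t_1|-1\le2$.
\end{proof}

For subgroups of $\mathrm{SL}_3$, the two cases of the next statement are the up and down triangles of \cite{Nak,CR}.

\begin{proposition}\label{prop:shape}
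The rows and columns can be partitioned into groups of two kinds.
\begin{enumerate}
\item One row and one column, whose common entry is the only positive entry of each. We call such a row \emph{simple}.
\item A \emph{triangle} of three rows $R$ and three columns $C$. The block $R\times C$ has one negative and two positive entries in each row and column. In each of its rows, the negative entry plus either positive entry is at most $0$. The columns $C$ vanish outside $R$, and the rows $R$ have no positive entry outside $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_i\ne\emptyset$ be the set of columns in which row $i$ is positive. If $P_i\subset P_{i'}$, order the columns as $P_{i'}\setminus P_i$, then $P_i$, then the rest. As the row sums are positive, both rows have their peak at $|P_{i'}|$. So $i=i'$.

Every column has a positive entry. Suppose that column $j$ is positive only in row $i$. In an ordering which starts with $j$ and then the rest of $P_i$, only row $i$ can have peak $1$. Hence $P_i=\{j\}$. Conversely, if $P_i=\{j\}$, then $j$ lies in no other $P_{i'}$. This gives the groups of the first kind.

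By Lemma \ref{lem:three}, each remaining column has two positive entries and one negative entry. Each remaining row has at least two positive entries, hence exactly two by counting. So the remaining sets $P_i$ are the edges of a disjoint union of cycles of length at least three.

Take consecutive edges $P_i=\{j,k\}$ and $P_{i'}=\{k,l\}$, and an ordering which starts with $j,l,k$. Row $i'$ has peak $3$, and row $i$ has peak $1$ or $3$. Thus row $i$ has peak $1$, that is, $r_i(l)+r_i(k)\le0$. In particular $r_i(l)<0$. The same argument applies when we approach $l$ from the other side of the cycle. As column $l$ has only one negative entry, the cycle has length three. All assertions of (ii) follow.
\end{proof}

\begin{proposition}\label{prop:minors}
For any path, let $A$ be the matrix with columns $t_{J(1)},\dots,t_{J(n)}$, which is the linear part of $\phi$ on the corresponding simplex. Then every principal minor of $A$ on a set of active indices is positive.
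\end{proposition}

\begin{proof}
Let $i=i_k$ be a row of a triangle $(R,C)$, and put $u=u_{k-1}+t_{J(i)\setminus C}$. Outside $R$, we have $u=u_k\le a_k=a_{k-1}$. In $R$, we have $u\le u_{k-1}\le a_{k-1}$. Hence $u\preceq u_{k-1}$, which means $J(i)\subset C$. So $A$ is block triangular, with one block for the simple rows and one for each triangle. We treat the blocks separately. Their active diagonal entries are positive by Lemma \ref{lem:peak}(i).

The submatrix on a set of active simple rows has non-positive entries off the diagonal. Its $i$-th row sum is at least $r_i([n])>0$. It is therefore strictly diagonally dominant and has positive determinant.

Next take two active rows of a triangle, with $P_i=\{j,k\}$ and $P_{i'}=\{k,l\}$. The sets $J(i)$ and $J(i')$ are disjoint proper subsets of $C$. Positivity of the diagonal forces $J(i)\subset P_i$ and $J(i')\subset P_{i'}$. By symmetry, we may assume $J(i)=\{j\}$.
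\begin{itemize}
\item If $J(i')=\{k\}$, the off-diagonal entries have opposite signs, so the minor is positive.
\item If $J(i')=\{k,l\}$, they are non-positive, and the row sums $r_i(C)$ and $r_{i'}(C)$ are positive. Again the minor is positive.
\item The case $J(i')=\{l\}$ does not occur. By symmetry, let step $i$ precede step $i'$. Since $r_{i'}(j)+r_{i'}(l)\le0$, Lemma \ref{lem:peak}(i) for $i'$ shows that column $k$ is added at a step in between. After step $i$ and up to and including that step, the $i$-th coordinate grows by at least $r_i([n]\setminus\{j,l\})\ge r_i([n])>0$. This contradicts Lemma \ref{lem:peak}(i) for $i$.
\end{itemize}

If all three rows are active, their sets $J(i)$ are singletons. After renumbering, and scaling the rows by positive numbers, the block is
\[
\begin{pmatrix}p_1&-1&q_1\\ q_2&p_2&-1\\ -1&q_3&p_3\end{pmatrix},\qquad p_i,q_i>0,\quad p_i+q_i>1 .
\]
Its determinant $p_1p_2p_3+q_1q_2q_3+p_1q_3+p_2q_1+p_3q_2-1$ is strictly increasing in each variable. It vanishes if all $p_i+q_i=1$, as the row sums are then zero. So it is positive.
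\end{proof}

\subsection{Two acyclic complexes}

\begin{proposition}\label{prop:key}
Let $\sigma$ be a maximal cone and $U=\{a\in\IZ^n\mid\phi_\sigma(a)\succeq_\sigma0\}$.
\begin{enumerate}
\item Let $\sigma'$ be a maximal cone, $u\in M$ and $L=\{a\mid\phi_{\sigma'}(a)\preceq_{\sigma'}u\}$. Then $|U\cap L|$ is acyclic if $u\in(\sigma\cap\sigma')^\vee$, and empty otherwise.
\item If $\chi_a$ is non-special, the Koszul complex of $x_1,\dots,x_n$ on $\cR(\wY_\sigma)$ is exact in multidegree $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A perturbation of $\psi$.} Complete $\Sigma$ to the fan with maximal cones $\tau-\IR^{[n]\setminus E}_{\ge0}$, where $E\subset[n]$ and $\tau\in\Sigma$ spans $\IR^E$. Put $h_0(v,\theta)=\psi_v(\theta)$ for the rays of $\Sigma$, and $h_0(-e_i,\theta)=-\theta_i$. Fix a ray $v_0$ of $\Sigma$ and a monotone function $\zeta\colon\IZ^n\to\{0,1\}$. On the generators, put
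\[
h(v,\theta)=(1-\eps)h_0(v,\theta)+\eps\pair{\theta,v}+
\begin{cases}\eps\eta\,\zeta(\theta)&\text{if }v=v_0,\\0&\text{otherwise.}\end{cases}
\]
Extend $h_0$ and $h$ linearly over the cones. We claim that Proposition \ref{prop:acyclic} applies to $h$ for all small $\eps,\eta>0$. The boundedness and finiteness conditions follow from the $M$-periodicity of $\psi_v-\pair{\cdot,v}$.

On the product of a maximal cone and a maximal simplex, the bilinear part of $h_0$ is $A_{E,E}\oplus\mathrm{id}$. Here $A$ is the matrix of Proposition \ref{prop:minors} for a maximal cone of $\Sigma$ containing $\tau$. Let $z$ be the number of inactive indices in $E$. The corresponding columns vanish, and the complementary principal minor $d$ is positive. So the bilinear part of $h$ has determinant $\eps^z(d+O(\eta)+O(\eps))>0$. This is the determinant of the relevant piece both of $f_{\bar\sigma}$, where $\bar\sigma$ is our cone, and of $g_\kappa$.

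The maps $f_{\bar\sigma}$ are at bounded distance from the identity, so they are proper of degree one. Write $v=v^+-v^-$ with $v^\pm\ge0$ of disjoint supports. The gradient of $h_0(v,\cdot)$ is $-v^-$ plus a non-negative vector supported on $\supp v^+$. Hence $\pair{g_\kappa(v),v}\ge\eps(1-O(\eta))|v|^2$, and $g_\kappa$ is proper of degree one as well. The claim follows from Lemma \ref{lem:homeo}.

Fix $0<\delta<1/8$, and let $\eps$ be so small that $|h(v,\cdot)-\psi_v|<\delta$ for all rays of $\Sigma$. By \eqref{eq:ext} and \eqref{eq:lip}, for a ray $v$ and $0<\delta'<1$,
\[
\psi_v(\theta)\ge-\delta'\iff\psi_v(\lfloor\theta+\delta'\one\rfloor)\ge0 .
\]
So the set where $h(v,\theta)>-2\delta$ for all rays $v$ of $\sigma$ lies between $|U|-\delta\one$ and $|U|-3\delta\one$. In both parts below, we apply Proposition \ref{prop:acyclic} with $\tau=\sigma$ and $c_v=-2\delta$. We then apply Lemma \ref{lem:cubes} to the down-set $D$ given by the conditions $h(v',\theta)<c'_{v'}$.

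(i) If $\pair{u,v}<0$ for a common ray $v$, then $U\cap L=\emptyset$. Otherwise take $\zeta=0$, $\tau'=\sigma'$ and $c'_{v'}=\pair{u,v'}+\frac12$. For $b\in\IZ^n$ and $\delta'\in\{\delta,3\delta\}$, we have
\begin{equation}\label{eq:diag}
\psi_{v'}(b-\delta'\one)=(1-\delta')\psi_{v'}(b)+\delta'\psi_{v'}(b-\one).
\end{equation}
Thus $h(v',b-\delta'\one)$ is within $4\delta<\frac12$ of the integer $\psi_{v'}(b)$. So $b-\delta'\one\in D$ if and only if $b\in L$, and $|U\cap L|$ is acyclic.

(ii) By \eqref{eq:bases}, the complex has a basis indexed by the cubes $[a-e_I,a]$ in $|U|$. So we may assume $a\in U$. Choose a ray $v_0$ with $\psi_{v_0}(a)=\psi_{v_0}(a-\one)=:\ell$. Let $\zeta_1$ be the indicator function of $\{b\ge a\}$, and $\zeta_2$ that of $\{b\ge a\}\setminus\{a\}$. Choose first a small $\eta<1/|G|$, then $\delta$ with $3\delta(\pair{\one,v_0}+\eta)<\eta/2$, and finally $\eps$. Take $\zeta=\zeta_\nu$ for $\nu=1,2$, let $\tau'$ be generated by $v_0$, and put
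\[
c'=(1-\eps)\ell+\eps\bigl(\pair{a,v_0}+\eta/2\bigr).
\]
If $v_0\in\sigma$, then $\ell\ge0$, so $c'>-2\delta$ for small $\eps$.

We determine when $b-\delta'\one\in D$. Suppose first that $\psi_{v_0}(b)$ and $\psi_{v_0}(b-\one)$ are not both equal to $\ell$. Then \eqref{eq:diag} for $v_0$ differs from $\ell$ by at least $\delta$. For small $\eps$, the condition is therefore $\psi_{v_0}(b-\one)<\ell$. If both equal $\ell$, then
\[
h(v_0,b-\delta'\one)-c'=\eps\bigl(\pair{b-a,v_0}+\eta\zeta_\nu(b)-\eta/2+\beta\bigr)\quad\text{with }|\beta|<\eta/2 .
\]
Now $\pair{b-a,v_0}$ lies in $\frac1{|G|}\IZ$, and it is non-negative if $\zeta_\nu(b)=1$. So the condition is that $\pair{b-a,v_0}\le0$ and $\zeta_\nu(b)=0$.

We obtain two down-sets $L_1$ and $L_2=L_1\sqcup\{a\}$, independent of $\delta'$, and both complexes $|U\cap L_\nu|$ are acyclic. Their relative cubical chain complex is the Koszul complex in question.
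\end{proof}

\section{Proof of the main results}\label{sec:proof}

We return to a general $X$. In a local model, all torus fixed points and all complete invariant curves lie over the origin. Hence $\wY$ is smooth with $\rho$-nef canonical bundle if and only if all representations $T_xX$ are nef.

\subsection{Full faithfulness of $\Phi$}

\begin{proposition}\label{prop:ff}
The functor $\Phi$ is fully faithful if and only if all $T_xX$ are nef.
\end{proposition}

\begin{proof}
Let $\Phi$ be fully faithful. Then $\Hom^i(\reg_y,\reg_y)=0$ for $i>n$ and all $y$, so $\wY$ is smooth. In a local model, let $y$ be the fixed point of $\wY_\sigma$ and $\xi$ its cluster. Dualising the isomorphism on $\Hom^n$ gives a torus equivariant isomorphism $(\reg_\xi\otimes\omega_X)^G\cong\omega_{\wY}|_y$. The left-hand side has weight at least $\one$, and the right-hand side has weight $s_\sigma$. Now apply Lemma \ref{lem:nef}.

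For the converse, note that $\Phi$ has the left adjoint $\Phi^L(E)=\Psi(E^\vee)^\vee$. Let $\mathcal Q$ be the kernel of $\Phi^L\Phi$. Its derived fibre at $(y,y')$ is dual to $\Hom^*_G(\reg_{\cZ_y},\reg_{\cZ_{y'}})$.

In a local model, resolve the diagonal of $\IC^n$. This identifies $\mathcal Q$ with the invariant part of the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $\cR\boxtimes\cR^\vee$. By \eqref{eq:bases}, its sections of weight $u\in M$ over $\wY_\sigma\times\wY_{\sigma'}$ have the basis
\[
dx_I\otimes x^a\otimes x^{u-a-e_I}\qquad\text{with}\quad\phi_\sigma(a)\succeq_\sigma0,\quad\phi_{\sigma'}(a+e_I)\preceq_{\sigma'}u .
\]
These elements correspond to the cubes $[a,a+e_I]$ of $|U\cap L|$ in Proposition \ref{prop:key}(i), and the differential is the cubical boundary. So multiplication of monomials is a quasi-isomorphism onto $\IC[(\sigma\cap\sigma')^\vee\cap M]$. That is, $\mathcal Q\cong\reg_\Delta$.

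For general $X$, we argue as in \cite[Sect.~6]{BKR}. By the local computation, the clusters of distinct points of $\wY$ are orthogonal. So $\mathcal Q$ is supported on the diagonal, which has codimension $n$, and it has Tor-amplitude in $[-n,0]$. By the acyclicity lemma, it is a Cohen--Macaulay sheaf. It is locally cyclic, since clusters have only scalar equivariant endomorphisms, and it equals $\reg_\Delta$ over the free orbits. Hence it is a line bundle on the diagonal. The counit $\mathcal Q\to\reg_\Delta$ is non-zero at each point $y$, because $\Phi(\reg_y)\ne0$. So it is an isomorphism.
\end{proof}

\subsection{The image of $\Phi$}
In this subsection, all $T_xX$ are nef. We have $\Phi(F)|_x=\Gamma(\wY,F\otimes q_*p^*\reg_x)$. In the local model, $q_*p^*\reg_x$ is the Koszul complex of $\cR$. So Proposition \ref{prop:key}(ii) shows:
\begin{equation}\label{eq:special}
\text{for all $F\in\Db(\wY)$, the fibre $\Phi(F)|_x$ contains only special characters.}
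\end{equation}

\begin{lemma}\label{lem:proj}
In a local model, let $\chi$ be special and $P=\reg_X\otimes\chi$. Then the unit $P\to\Phi\Phi^LP=\Phi(\cR_\chi^\vee)$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $F=\Phi^LP$ and form the $\IZ^n$-graded triangle $B\to P\to\Phi(F)$. Then $\Phi^LB=0$. By \eqref{eq:special}, the minimal free resolution of $B$ involves only special characters.

Trivialise canonical bundles by $d\log x_1\wedge\dots\wedge d\log x_n$. Over $\wY_\sigma$, the sheaf $q^*\omega_{\wY}$ is then spanned by the $x^a$ with $\phi_\sigma(a)\succeq s_\sigma$, and $p^*\omega_X$ by those with $\phi_\sigma(a-\one)\succeq0$. By \eqref{eq:lip}, the first is contained in the second. They agree in special characters, since there $\phi_\sigma(a)=\phi_\sigma(a-\one)+s_\sigma$. Consequently,
\[
\Hom^*_G(B,\Phi(F)\otimes\omega_X)\cong\Hom^*_G(B,\Phi(F\otimes\omega_{\wY}))=0 .
\]
By Grothendieck duality for $\pi$, also $\Hom^*_G(\Phi(F),B)=0$. So the triangle splits, and $B$ is a summand of the torsion-free sheaf $P$. As $B$ vanishes on the free orbits, $B=0$.
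\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Proposition \ref{prop:ff}. One inclusion for the image is \eqref{eq:special}. Conversely, let all fibres of $E$ contain only special characters. Over an \'etale neighbourhood of $\pi(x)$, a minimal $G_x$-equivariant resolution of $E$ consists of sums of sheaves $\reg\otimes\chi$ with $\chi$ special. So $E\to\Phi\Phi^LE$ is an isomorphism by Lemma \ref{lem:proj}.

It follows that $\Phi$ is an equivalence if and only if all characters are special. In a local model, this says that $\psi_v(a)-\psi_v(a-\one)=1$ for all $a$ and all rays $v$. This difference is always $0$ or $1$, and its average over $\IZ^n/M$ is $\pair{\one,v}$. So the condition is $\pair{\one,v}=1$ for all rays, which is crepancy over $[X/G]$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) By Lemma \ref{lem:proj}, there are no higher extensions between the $\cR_\chi^\vee$ with $\chi$ special. The category $\Db(\wY)$ is generated by toric line bundles. By \eqref{eq:special}, their images under $\Phi$ have graded resolutions by sums of sheaves $\reg_X\otimes\chi=\Phi(\cR_\chi^\vee)$ with $\chi$ special. So the sum of these $\cR_\chi^\vee$ is tilting, and so is its dual.

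(ii) The functor $\Phi$ has the right adjoint $q_*^Gp^!$, so we only have to identify the right orthogonal of its image. It contains $\mathcal B$ by \eqref{eq:special} and the adjunction $\iota^*\dashv\iota_*$.

Conversely, let $E$ lie in the right orthogonal. By Theorem A, the image contains $\pi^*H\otimes\chi$ for all line bundles $H$ on $Y$ and all special $\chi$. Hence the cohomology sheaves of $\pi_*E$ have no special isotypic component. The trivial character is special, so $E$ is supported on $S$. Filtering its cohomology sheaves by powers of the ideal of $S$ shows $E\in\mathcal B$.
\end{proof}

\subsection{The functor $\Psi$}
The functor $\Psi$ is linear over $Y$, so its full faithfulness can be tested in the local models. There the sheaves $\reg_X\otimes\chi^{-1}$ generate, and their images are the $\cR_\chi$. The formula for toric cohomology \cite[Sect.~3.5]{Ful} gives
\[
H^i(\wY,\cR_{\chi_a}^\vee\otimes\cR_{\chi_b})_{b-a}\cong H^i\bigl(\IR^n_{\ge0},O(a,b)\bigr),\qquad O(a,b)=\{v\ge0\mid\psi_v(a)>\psi_v(b)\}.
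\]
If $a\le b$, then $O(a,b)$ is empty, and this accounts for the section $x^{b-a}$. Therefore
\begin{equation}\label{eq:psi}
\Psi\text{ is fully faithful}\iff O(a,b)\text{ is acyclic whenever }a\not\le b .
\end{equation}
For $E\subset[n]$, let $G_E$ be the stabiliser of a point whose vanishing coordinates are those in $E$. The functions $\psi_v$ and the fan of its representation $\IC^E$ are obtained by restriction to $\IR^E$. This representation inherits nefness, and it inherits full faithfulness of $\Psi$.

\begin{lemma}\label{lem:face}
For a nef representation, put $I=\{i\mid a_i>b_i\}$. Then $O(a,b)$ has the same cohomology as $O(a,b)\cap\IR^I$.
\end{lemma}

\begin{proof}
Let $N_a=\Phi(\cR_{\chi_a}^\vee)$, graded so that its part of multidegree $b$ computes $H^*(\IR^n_{\ge0},O(a,b))$. We claim that its local cohomology at the origin vanishes in multidegree $b$ unless $a\ge b+\one$.

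The local cohomology of a finite graded free complex is bounded above in each coordinate, and there are only finitely many $N_a$ up to shifts by $M$. So, for fixed $b$, the counterexamples $a$ are bounded below. Take a minimal one. If $\chi_a$ is special, then $N_a$ is free on a generator of multidegree $a$ by Lemma \ref{lem:proj}, and the claim holds. Otherwise the dual of the exact complex of Proposition \ref{prop:key}(ii) builds $N_a$ from shifts of the $N_{a-e_J}$ with $J\ne\emptyset$. The claim then holds by minimality. So there is no counterexample.

Apply the claim to all $G_E$. It shows that the local cohomology of $N_a$ along the torus orbit $\{x_i=0\Leftrightarrow i\in E\}$ vanishes in multidegree $b$ unless $E\subset I$. Hence inverting the $x_i$ with $i\notin I$ does not change $N_a$ in multidegree $b$. This localisation restricts the fan to $\IR^I$.
\end{proof}

\begin{proof}[Proof of Theorem C]
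We work in a local model.

\emph{Necessity.} Let $x_1\cdots x_n$ be minimal. Then $Z=\{v\ge0\mid\psi_v(\one)\le0\}$ is a non-zero closed convex cone. Pass to $G_E$ for a minimal $E$ with $Z\cap\IR^E\ne0$. Then $Z\setminus\{0\}$ lies in the interior of the orthant. So its complement $O(\one,0)$ is homotopy equivalent to a sphere or empty, and \eqref{eq:psi} fails.

\emph{Repeated characters.} Put $m=b-a$. The set $O(a,b)$ is $\{F<0\}$, where
\[
F(v)=\pair{m,v}+o_v(\chi_a)-o_v(\chi_b).
\]
Suppose that $x_1$ and $x_2$ have the same character. Then $o_v$ depends only on $\bar v=(\min(v_1,v_2),v_3,\dots,v_n)$. With $r=v_1-v_2\in\IR$, we get
\[
F(v)=\bar F(\bar v)+m_1\max(r,0)+m_2\max(-r,0).
\]
Here $\bar F$ is the function for the representation with one of the two coordinates removed and the exponent $(m_1+m_2,m_3,\dots,m_n)$. There are three cases.
\begin{itemize}
\item If $m_1,m_2\ge0$, then $\{F<0\}$ retracts onto $\{\bar F<0\}$.
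\item If exactly one is negative, $F$ is monotone in $r$ and unbounded below. So $\{F<0\}$ is contractible.
\item If both are negative, its parts $r\ge0$ and $r\le0$ are contractible. So it has the homology of the suspension of $\{\bar F<0\}$.
\end{itemize}
By \eqref{eq:psi} and induction, we may pass to the representation in which each $\chi_i$ occurs once. There we must show that $O(a,b)$ is acyclic if $I=\{i\mid m_i<0\}$ is non-empty and $m_i\le-k_i$ for all $i\in I$.

\emph{Case} (a). Let $i\in I$. A monomial of least weight can be chosen with $x_i$-exponent less than $\ord\chi_i\le k_i$. So $F(v+re_i)\le F(v)-r$ for $r\ge0$, and $\{F<0\}$ is contractible.

\emph{Case} (b). Put $k=(k_i)$. The monomial $x^k$ is not minimal, that is, $\psi_v(k)>0$ for all $v\ne0$. For $0\ne v\in\IR^I_{\ge0}$ we get
\[
\psi_v(a)\ge\psi_v(b+k)\ge\psi_v(b)+\psi_v(k)>\psi_v(b).
\]
Thus $O(a,b)\cap\IR^I=\IR^I_{\ge0}\setminus\{0\}$, and Lemma \ref{lem:face} shows that $O(a,b)$ is acyclic.

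\emph{Smoothness.} Take a representation with smooth fan, and add a coordinate $x_0$ with the same character as $x_1$. Consider a generic weight vector. By symmetry, let $v_0>v_1$. The monomials of least weight are then those of some maximal cone $\sigma$ of the old fan. Let $x^d$ be the one with the character of $x_1$. These monomials keep least weight exactly on the cone dual to
\begin{equation}\label{eq:repeat}
t_1,\dots,t_n,\ e_0-d ,
\end{equation}
and this is a basis of the new lattice. So the new fan is smooth.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
In the setting of \cite{KPS}, let $\chi$ be the character of the $c$ conormal coordinates. Then $\chi^j$ with $0\le j<m$ is non-special if and only if $j\ge c$. For $c\le m$, Theorem B gives the $m-c$ pieces found in \cite{KPS}. For $c\ge m$, both cases of Theorem C apply.
\end{example}

\begin{example}
Let $r=ld+1$ with $l,d\ge1$, and let $G=\frac1r(1,\dots,1,r-d)$ with $k$ entries $1$. For $k=1$, the rays are $\frac1r(j,r-jd)$ for $0\le j\le l$, and $e_1$. By \eqref{eq:repeat}, the fan is smooth for all $k$. Up to permutation, its vectors $s_\sigma$ are $(d-k+1,1,\dots,1)$ and $(1,\dots,1,r-kl)$. So $\Phi$ is fully faithful if and only if $k\le d$.

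For $k<d$, the product of the coordinates is minimal for the weights $(1,\dots,1,r-d)$. For $k\ge d$ it is not minimal, because $x_1^dx_{k+1}$ is invariant. So $\Psi$ is fully faithful if and only if $k\ge d$. The case $l=1$ is the basic affine example of \cite{KPS}.
\end{example}

\begin{example}\label{ex:phi}
Let $G=\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_4^3\mid\zeta_1^2=\zeta_2^2=\zeta_3^2\}$ act on $\IC^3$. Its lattice $M$ is twice that of $\frac12(1,1,1)$, so the two groups have the same fan. Thus $\wY$ is the total space of $\reg_{\mathbb P^2}(-2)$, with rays $\frac12e_i$ and $\frac14\one$. All rays satisfy $\pair{\one,v}<1$, so $K_{\wY}\le K_{[X/G]}$. But $K_{\wY}$ restricts to $\reg(-1)$ on $\mathbb P^2$, and $\Phi$ is not fully faithful by Theorem A.
\end{example}

\begin{example}\label{ex:psi}
Let $G=\frac18(1,1,5,5)$, which acts freely on $\IC^4\setminus\{0\}$. Only two characters occur, so $\wY$ is smooth by \eqref{eq:repeat}. Every non-trivial element has age at least one. Hence $Y$ is canonical, and $K_{\wY}\ge\rho^*K_Y$. The monomials with the same character as $x_1x_2x_3x_4$ have positive degree divisible by four. So $x_1x_2x_3x_4$ is minimal, and $\Psi$ is not fully faithful by Theorem C. Of the assumptions of \cite{KPS}, this example violates only the one that a single character occurs.
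\end{example}

\end{document}
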